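# Discreteness of the spectrum of the 1-Laplace operator on convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entire spectrum of the Dirichlet $1$-Laplace operator on a convex polygon is discrete. Here eigenvalues are the critical values, in the sense of the weak slope, of the total variation on the unit sphere of $L^1$. Every eigenfunction is a step function that jumps along finitely many segments and circular arcs. As $p\to1$, all eigenvalues of the $p$-Laplace operator, variational or not, concentrate on a discrete set. Two examples mark the limits of the result. On a T-shaped polygon the eigenvalues have a finite accumulation point, and for the $L^q$-metric with $q>1$ the spectrum of the square contains an interval.

## 1 Introduction

A basic open question about the eigenvalue problem

$$-\operatorname{div}|Du|^{p-2}Du=\lambda|u|^{p-2}u\quad\text{on }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\tag{1.1}$$

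is whether its spectrum is discrete when $p\ne2$ and $\Omega\subseteq\mathbb R^n$, $n\ge2$. Ljusternik-Schnirelman theory produces eigenvalues $\lambda_{k,p}\to\infty$, but Bobkov [2] showed that there can be others. Fernández Bonder, Pinasco & Salort [11] proved, under a nondegeneracy assumption, that only finitely many eigenvalues lie below a level $\Lambda$ if $p$ is close to $2$. Their range of $p$ depends on $\Lambda$, so they do not obtain discreteness of the whole spectrum for a fixed $p\neq2$.

This paper treats the limit case $p=1$, which formally reads

$$-\operatorname{div}\frac{Du}{|Du|}=\lambda\frac u{|u|}\quad\text{on }\Omega,\qquad u=0\quad\text{on }\partial\Omega.\tag{1.2}$$

Kawohl & Schuricht [13] interpreted (1.2) as an equation $-\operatorname{div}z=\lambda s$. That equation has far too many solutions, and eigenfunctions are therefore defined as critical points, in the sense of the weak slope, of the total variation subject to $\|u\|_1=1$. Chang [5] and Milbers & Schuricht [19] constructed minimax eigenvalues $\lambda_{k,1}\to\infty$. Littig & Schuricht identified them as the limits of the $\lambda_{k,p}$ in [16] and proved in [17] that they are bifurcation values of perturbed problems. A further necessary condition for eigenfunctions, based on inner variations, is due to Milbers & Schuricht [20].

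Higher eigenfunctions have been described in dimension one [5] and in the radial case [21]. To our knowledge, it was not known for any planar domain whether the spectrum is countable, or what an arbitrary eigenfunction looks like. It was also left open in [17, Remark 2.1] whether criticality depends on the $L^q$-metric used to define the weak slope.

We show that, for the $L^1$-metric, **the spectrum of every convex polygon is discrete and all eigenfunctions are step functions with piecewise circular jump sets**. Discreteness fails on an explicit nonconvex polygon. It also fails on the square for every $L^q$-metric with $q>1$, so criticality does depend on the metric.

The main difficulty is that an eigenfunction might have infinitely many level sets. We show that level curves can accumulate only at a column of tangent semicircles. Near such a column, the eigenvalue problem reduces exactly to a system of ordinary differential equations with unilateral constraints. The number of contact points of this system is bounded unless the column joins two parallel sides, and in a convex polygon that case is excluded by a balance of forces. The problem then becomes finite dimensional, and a Sard theorem applies.

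Let us mention that the use of analytic Sard theorems to count critical levels goes back to Fučík, Nečas, Souček & Souček [12]. Regularity and curvature results related to Lemma 4.1 are known for *optimal* Cheeger clusters (cf. Caroccia [4], Bobkov & Parini [3]). Our nonconvex example uses a continuum of Cheeger sets of the kind found by Leonardi & Pratelli [15].

Section 2 contains the definitions and Section 3 the main results. In Section 4 we study level sets and the constrained system. The main results are proved in Section 5.

**Notation and Conventions:** Throughout, $\Omega\subseteq\mathbb R^2$ is a bounded domain with Lipschitz boundary, and functions on $\Omega$ are extended by zero. We write $|E|$, $\operatorname{Per}(E)$ and $\chi_E$ for the area, the perimeter in $\mathbb R^2$ and the characteristic function of $E$. A boundary is oriented so that the set lies on its left. Its unit tangent is $\mathsf t$, its outer normal is $\nu$, and its curvature $\kappa$ is positive for a disc. We put $x\wedge y=x_1y_2-x_2y_1$. The set-valued sign function, with $\operatorname{Sgn}(0)=[-1,1]$, is denoted by $\operatorname{Sgn}$. The Cheeger constant $h(G)$ is the infimum of $\operatorname{Per}(F)/|F|$ over $F\subseteq G$.

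## 2 Formulation of the problem

For $v\in BV(\Omega)$ let

$$\mathcal E(v):=|Dv|(\mathbb R^2)=\int_\Omega d|Dv|+\int_{\partial\Omega}|v|\,d\mathcal H^1,$$

and let $\mathcal E=\infty$ elsewhere on $L^1(\Omega)$. For $1\le q<\infty$ consider the complete metric space

$$X_q:=\{(v,t)\in L^q(\Omega)\times\mathbb R\;;\;\|v\|_1=1,\ \mathcal E(v)\le t\}$$

and the function $\mathcal G(v,t):=t$. The weak slope $|d\mathcal G|(x)$ is the supremum of all $\sigma\ge0$ for which there are $\delta>0$ and a continuous map $\eta:B_\delta(x)\times[0,\delta]\to X_q$ with

$$\operatorname{dist}(\eta(y,r),y)\le r,\qquad\mathcal G(\eta(y,r))\le\mathcal G(y)-\sigma r$$

(cf. Degiovanni & Marzocchi [8]). We call $u$ an *$L^q$-critical point* with eigenvalue $\lambda=\mathcal E(u)$ if $|d\mathcal G|(u,\lambda)=0$ in $X_q$. The set of these eigenvalues is $\operatorname{spec}_q(\Omega)$. The *spectrum* is $\operatorname{spec}_1(\Omega)$. It contains the unbounded sequence $(\lambda_{k,1})_k$ (cf. [5], [16]).

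Our proof covers a wider class of solutions. A function $u\in BV(\Omega)\setminus\{0\}$ is called *stationary* with eigenvalue $\lambda>0$ if the following two conditions hold.

**(S1)** There is $s\in L^\infty(\Omega)$ with $s\in\operatorname{Sgn}(u)$ a.e. such that $\lambda\int sv\,dx\le\mathcal E(v)$ for all $v\in BV(\Omega)$, with equality for $v=u$.

**(S2)** With $n=Du/|Du|$, we have for all $\xi\in C_c^\infty(\Omega,\mathbb R^2)$

$$\int(\operatorname{div}\xi-n\cdot D\xi\,n)\,d|Du|=\lambda\int|u|\operatorname{div}\xi\,dx.$$

Condition (S1) is the equation of [13] in variational form, and (S2) is the condition of [20]. Let $\operatorname{spec}_{\rm st}(\Omega)$ be the set of eigenvalues of stationary functions.

**Proposition 2.1.**

1. *If $|d\mathcal G|(u,\lambda)=0$ in $X_1$, then $\lambda=\mathcal E(u)$ and $u$ is stationary with eigenvalue $\lambda$. In particular $\operatorname{spec}_1(\Omega)\subseteq\operatorname{spec}_{\rm st}(\Omega)$.*
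2. *If $p_j\downarrow1$, if $\lambda_j$ is any eigenvalue of (1.1) for $p=p_j$, and if $\lambda_j\to\lambda<\infty$, then $\lambda\in\operatorname{spec}_{\rm st}(\Omega)$.*

Part 1 is essentially known from [5], [19], [20]. Since the choice of the metric matters, we prove both parts in Section 5.1.

## 3 Main results

### 3.1 Convex polygons

**Theorem 3.1 (Discreteness).** *Let $\Omega$ be a convex polygon. Then $\operatorname{spec}_{\rm st}(\Omega)\cap(0,\Lambda]$ is finite for every $\Lambda>0$. In particular, $\operatorname{spec}_1(\Omega)$ is an increasing sequence tending to infinity.*

**Theorem 3.2 (Structure of eigenfunctions).** *Let $\Omega$ be a convex polygon and $\Lambda>0$. There is $N=N(\Omega,\Lambda)$ such that every stationary $u$ with eigenvalue $\lambda\le\Lambda$ has the following properties.*

1. *The function $u$ takes at most $N$ values.*
2. *For $\tau>0$, the sets $\{u>\tau\}$ and $\{u<-\tau\}$ are bounded by $C^1$-curves consisting of at most $N$ segments and circular arcs.*
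3. *An arc in $\Omega$ that separates the values $u_1$ and $u_2$ has curvature $\lambda\,(|u_1|-|u_2|)/|u_1-u_2|$ with respect to the side where $u=u_1$.*

Together with Proposition 2.1, Theorem 3.1 immediately gives the following.

**Corollary 3.3 (The limit $p\to1$).** *Let $\Omega$ be a convex polygon and $\Lambda,\eta>0$. For all $p>1$ sufficiently close to $1$, every eigenvalue $\lambda\le\Lambda$ of (1.1) lies within distance $\eta$ of the finite set $\operatorname{spec}_{\rm st}(\Omega)\cap(0,\Lambda]$.*

### 3.2 The role of convexity and of the metric

**Theorem 3.4 (Accumulation of eigenvalues).** *Let $b=2+\sqrt{5\pi/4-1}$ and*

$$\Omega=\big((-b,0)\times(-b,b)\big)\cup\big([0,2)\times(-2,2)\big).$$

*Then $\operatorname{spec}_1(\Omega)$ contains a strictly increasing sequence converging to $1$. In particular, infinitely many eigenvalues are not among the $\lambda_{k,1}$.*

**Theorem 3.5 (Dependence on the metric).** *Let $\Omega$ be the unit square and $\lambda_*=3+\sqrt{1+2\pi}$. There is $\delta>0$ such that every $\lambda\in(\lambda_*,\lambda_*+\delta)$ is the eigenvalue of a function that is $L^q$-critical for all $q\in(1,\infty)$ but not $L^1$-critical.*

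**Remark 3.6.** Among the $L^q$-metrics, $q=1$ is thus the only one for which the square has a discrete spectrum. We do not decide discreteness for the disc, in higher dimensions, or for (1.1) with fixed $p>1$. Nor do we claim that every stationary function is critical.

## 4 Preparation of the proofs

### 4.1 Tools from the literature

**(T1)** Let $\mathcal M$ be the class of bounded sets $E\subseteq\mathbb R^2$ with $\operatorname{Per}(E)\le\operatorname{Per}(F)+|E\triangle F|$ for all bounded $F$.

- Each $E\in\mathcal M$ has an open representative bounded by finitely many disjoint closed $C^{1,1}$-curves with $|\kappa|\le1$. We always use this representative.
- Convergence in $L^1$ of uniformly bounded sets in $\mathcal M$ implies $C^1$-convergence of their boundaries.
- There is an absolute constant $\rho\in(0,\frac1{10})$ such that $\partial E\cap B_\rho(P)$ is a single arc for all $E\in\mathcal M$ and $P\in\partial E$.

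This is the planar case of the regularity theory for almost minimizers [18, Theorems 21.14, 26.3, 26.6, 28.1]. The curvature bound comes from the first variation. The uniformity of $\rho$ follows by translating $P$ to the origin and using compactness, since limits have no singular points in the plane.

If two sets in $\mathcal M$ are nested, their normals agree at common boundary points and their curvatures agree a.e. there. For disjoint sets the same holds with opposite signs.

**(T2)** A $C^1$-function on an open subset of $\mathbb R^k$ that is definable in the o-minimal structure $\mathbb R_{\rm an}$ has finitely many critical values. Indeed, its critical set is a finite union of connected $C^1$-cells [9], [10]. Functions composed of semialgebraic functions and of analytic functions on compact intervals are definable.

**(T3)** Let $G$ be a Jordan domain with $|\partial G|=0$, and put $G^r=\{x\in G\;;\;\operatorname{dist}(x,\partial G)\ge r\}$. Suppose that $G^r$ is path connected or empty for all $r\le\frac12\sqrt{|G|/\pi}$. Then $r=1/h(G)$ is the unique solution of $|G^r|=\pi r^2$, and $G^r+B_r(0)$ attains $h(G)$ (Leonardi, Neumayer & Saracco [14]).

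**(T4)** Let $f$ be continuous on a complete metric space, with compact sublevel sets and without critical values in $[a,b]$. Then $\{f\le b\}$ can be deformed into $\{f\le a\}$ without exceeding the initial value of $f$ (Corvellec, Degiovanni & Marzocchi [7, Theorem 2.15]).

### 4.2 Level sets of stationary functions

Let $\Omega$ be a convex polygon and let $u$ be stationary. Replacing $\Omega$ by $\lambda\Omega$, we assume $\lambda=1$. Put

$$E_\tau:=\{u>\tau\}\ \ (\tau>0),\qquad E_\tau:=\{u<\tau\}\ \ (\tau<0),\qquad U^\pm:=\{\pm u>0\}.$$

By (S1) we have $\operatorname{Per}(F)\ge|\int_Fs\,dx|$ for $F\subseteq\Omega$. Hence $\operatorname{Per}(F)\ge|F|$ for $F\subseteq U^\pm$. The coarea formula then gives

$$\operatorname{Per}(E)=|E|\tag{4.1}$$

for $E=E_\tau$ and a.e. $\tau$. By lower semicontinuity, (4.1) holds for all $\tau\ne0$ and for $E=U^\pm$. For these $E$ and all bounded $F$, convexity of $\Omega$ yields

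$$\operatorname{Per}(F)\ge\operatorname{Per}(F\cap\Omega)\ge\Big|\int_{F\cap\Omega}s\,dx\Big|\ge|E|-|E\triangle F|.$$

Thus $E\in\mathcal M$. Every component of $E$ also satisfies (4.1), so it has area at least $4\pi$ by the isoperimetric inequality. In particular $u$ is bounded.

We define

$$\Gamma:=\partial U^+\cap\partial U^-,\qquad\Sigma:=\Gamma\cup\partial\Omega.$$

The set $\Sigma$ does not meet $U^\pm$. At $P\in\Gamma$, the sets $U^\pm$ contain two opposite tangent discs of radius $\rho/2$. By convexity, $\operatorname{dist}(\Gamma,\partial\Omega)\ge\rho/2$.

A *free arc* is a component of $\partial E_\tau\setminus\Sigma$ for some $\tau\ne0$. Its *sign* is that of $\tau$. An arc belonging to several levels is counted once. On $\Sigma$ we define the *weights*

$$a^\pm(P):=\big|\{\tau\;;\;\pm\tau>0,\ P\in\partial E_\tau\}\big|.$$

Since the level sets are nested, this set of levels is empty or an interval adjacent to $0$. Finally, consider the vector measure

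$$\mathfrak m(B):=\int_{\mathbb R}\int_{\partial E_\tau\cap B}(\kappa-1)\,\nu\,d\mathcal H^1\,d\tau.$$

For smooth $\xi$, integration by parts gives

$$\int\xi\cdot d\mathfrak m=\int_{\mathbb R}\Big(\int_{\partial E_\tau}\mathsf t\cdot D\xi\,\mathsf t\,d\mathcal H^1-\int_{E_\tau}\operatorname{div}\xi\,dx\Big)d\tau.\tag{4.2}$$

So (S2) says that $\mathfrak m$ vanishes in $\Omega$. Since $\kappa=0$ a.e. on the sides of $\Omega$,

$$\mathfrak m=-(a^++a^-)\,\nu_\Omega\,\mathcal H^1|_{\partial\Omega}.\tag{4.3}$$

**Lemma 4.1.**

1. *Every free arc has curvature $1$ and length in $[\ell_0,2\pi-\ell_0]$, where $\ell_0>0$ depends only on the angles of $\Omega$.*
2. *Almost everywhere on $\Gamma$ we have $a^\pm>0$, and $\partial U^+$ has curvature $(a^+-a^-)/(a^++a^-)$.*
3. *Let $\gamma\subseteq\partial U^+$ be an open arc containing no endpoint of a positive free arc. For each $\tau>0$, either $\gamma\subseteq\partial E_\tau\cap\Sigma$ or $\gamma$ misses this set. The same holds for the negative sign.*

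*Proof.* (1) Off $\overline{U^-}$ only positive levels contribute to $\mathfrak m$. Their normals equal $-Du/|Du|$ a.e., and $\kappa-1\le0$. Hence $\mathfrak m=0$ forces $\kappa=1$ on $\partial E_\tau\setminus\Sigma$ for a.e. $\tau>0$. This extends to all $\tau>0$, because $\partial E_{\tau'}\to\partial E_\tau$ in $C^1$ as $\tau'\downarrow\tau$. Negative levels are treated alike.

Suppose that a positive free arc is shorter than $\rho/2$. If one endpoint lies in $\Gamma$, so does the other. Then $\partial U^-$ is tangent to the arc at one endpoint and meets it again at the other. Since $|\kappa|\le1$ on $\partial U^-$, the two curves coincide in between, which is impossible for a free arc. So both endpoints lie on $\partial\Omega$, and the arc is tangent to sides there. Its length is then at least the smallest exterior angle of $\Omega$.

If a free arc were longer than $2\pi-\rho/2$, then by (T1) it would belong to a closed curve of length at most $2\pi+\rho$. This curve would enclose a component of $E_\tau$ with area less than $4\pi$, which is impossible.

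(2) Let $\kappa$ be the curvature of $\partial U^+$. The identity $\mathfrak m=0$ on $\Gamma$ reads

$$a^+(\kappa-1)+a^-(\kappa+1)=0\quad\text{a.e. on }\Gamma.\tag{4.4}$$

If $a^+(P)=0$, then the inner normal of $U^+$ at $P$ meets free arcs of $\partial E_\tau$ at points that tend to $P$ as $\tau\downarrow0$. By (1) and (T1), $P$ lies on a closed arc of $\partial U^+$ with curvature $1$. Thus $\kappa=1$ a.e. on $\{a^+=0\}$. Likewise $\kappa=-1$ a.e. on $\{a^-=0\}$. By (4.4) these two sets agree up to a null set, so both are null.

(3) The set $\gamma\cap\partial E_\tau\cap\Sigma$ is closed in $\gamma$. It is also open, because $\partial E_\tau$ has only finitely many free arcs, none of them ends on $\gamma$, and $\partial E_\tau\cap\Sigma\subseteq\partial U^+$. ∎

Along each boundary we use the *centre map* $c(P):=P-\nu(P)$. Its arclength derivative is

$$\dot c=(1-\kappa)\,\mathsf t.\tag{4.5}$$

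On a free arc it is constant and equals the centre of the circle.

### 4.3 Accumulation of free arcs

Let $u_j$ be stationary with eigenvalue $1$ on $\Omega_j=\lambda_j\Omega$, where $\lambda_j\le\Lambda$. We mostly suppress the index $j$, and all assertions refer to large $j$.

**Lemma 4.2.** *Let $\mathcal A_j$ be a family of free arcs of $u_j$ with $\#\mathcal A_j\to\infty$. We can pass to a subsequence and to finite subfamilies, still with $\#\mathcal A_j\to\infty$, such that all arcs have the same sign, say $+$, and converge uniformly to one semicircle. Choose coordinates in which its diameter is vertical. Put $\varsigma=1$ for a right semicircle and $\varsigma=-1$ for a left one. Then the following holds.*

1. *The two outermost arcs of $\mathcal A_j$ are joined by two open arcs of $\Sigma\cap\partial U^+$ whose lengths tend to $0$. We call these the lower and upper **wall**, and the enclosed region $T\subseteq U^+$ a **tube**. The map $c$ sends the walls homeomorphically onto the graphs of functions $f^-$ and $f^+$ over one open interval $I$. The difference $g:=f^+-f^-$ tends to $0$ uniformly.*
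2. *For $\tau>0$, at most one free arc of $\partial E_\tau$ meets $T$ or ends on a wall. It joins two wall points corresponding to the same $x\in I$.*
3. *The weight $a^+$ has the same value $a(x)$ at the two wall points corresponding to $x$. We have $\inf a>0$, the function $\varsigma a$ is nonincreasing, and the support $S\subseteq I$ of $da$ has at least $\#\mathcal A_j-2$ points.*
4. *There is a primitive $\Theta$ of $-\varsigma g$ with $\Theta\ge0$ on $I$ and $\Theta=g=0$ on $S$.*

*Proof.* **Step 1: the limit is a semicircle.** By compactness and the pigeonhole principle, we may assume that all arcs are positive and converge to a unit arc $A_\infty$. Its endpoints are distinct by Lemma 4.1.

Two different arcs of $\mathcal A_j$ have different centres. Otherwise they would be overlapping components of the same circle minus $\Sigma$. By (4.5), the difference of the centres is an integral of $(1-\kappa)\mathsf t$ over a short piece of $\partial U^+$. This piece can be taken near either endpoint of $A_\infty$. Since $1-\kappa\ge0$, the direction of the difference approaches, up to sign, the tangent of $A_\infty$ at each endpoint. These tangents are therefore parallel, and $A_\infty$ is a semicircle.

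By reflection we assume that $A_\infty$ is the right half of the unit circle.

**Step 2: the tube.** By Step 1, the centres of the arcs in $\mathcal A_j$ have distinct abscissae. Let $A_*$ and $A^*$ be the arcs with the smallest and the largest abscissa, $x_*$ and $x^*$. Denote their levels by $\tau_*,\tau^*$, their lower endpoints by $P_*,P^*$, and their upper endpoints by $Q_*,Q^*$. Near $(1,0)$ the two level sets coincide with the corresponding discs. Since level sets are nested, $\tau^*<\tau_*$.

For $0<\tau\le\tau_*$, the inclusions $E_{\tau_*}\subseteq E_\tau\subseteq U^+$ show that $\partial E_\tau$ contains $P_*$ and $Q_*$. For $\tau\le\tau^*$ it also contains $P^*$ and $Q^*$. As there are no short free arcs, it then runs within $\Sigma$ from $P_*$ to $P^*$ and from $Q^*$ to $Q_*$. These two pieces are the walls.

By (T1), in a fixed neighbourhood of $A_\infty$ the curve $\partial E_{\tau^*}$ consists only of $A^*$ and its two continuations. The same is true of $\partial E_{\tau_*}$ and $A_*$. Hence $T\subseteq E_{\tau^*}$, and for $\tau\ge\tau_*$ the set $\overline{E_\tau}$ misses $T$ and the walls.

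Now let $\tau^*<\tau<\tau_*$. Then $\Sigma\cap\overline{E_\tau}\subseteq\partial E_{\tau^*}\setminus A^*$. Starting from $P_*$, the curve $\partial E_\tau$ therefore follows the lower wall and leaves it, at the latest at $P^*$, along a free arc $A_\tau$. The centre of $A_\tau$ is close to $0$. By the same inclusion and the lower length bound, $A_\tau$ can end only on the continuation of $\partial E_{\tau^*}$ that starts at $Q^*$. Since $Q_*\in\partial E_\tau\cap\Sigma$, it ends on the closed upper wall, and $\partial E_\tau$ follows this wall to $Q_*$. Together with (T1), this proves (2).

Each wall lies in $\Gamma$ or in a side of $\Omega_j$. In both cases $1-\kappa>0$ a.e. on it, by Lemma 4.1. So (4.5) gives (1), with $I=(x_*,x^*)$.

Let $x_\tau$ be the abscissa of the centre of $A_\tau$. It is nonincreasing in $\tau$, and it is right continuous by (T1). On both walls the weight is

$$a(x)=\tau^*+\big|\{\tau\in(\tau^*,\tau_*)\;;\;x_\tau\ge x\}\big|.$$

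Hence $S$ is the closure in $I$ of the set of all $x_\tau\in I$. This proves (3). Moreover $g(x_\tau)=0$, so $g=0$ on $S$.

**Step 3: the inequality.** For an oriented curve $\gamma$ put

$$\mathcal J(\gamma):=\operatorname{length}(\gamma)-\tfrac12\int\gamma\wedge d\gamma.$$

Let $\gamma$ be an arc of $\partial E_\tau$, $\tau>0$, and let $\gamma'$ have the same endpoints. Suppose that the winding number $\omega$ of $\gamma'-\gamma$ vanishes a.e. outside $U^+$. Testing (S1) with $\chi_{E_\tau}+\omega$ and using (4.1), we get

$$\mathcal J(\gamma)\le\mathcal J(\gamma').\tag{4.6}$$

For $x\in I$ let $\gamma_x$ be the curve from $P_*$ to $Q_*$ made of five pieces:

- the lower wall, up to the point corresponding to $x$;
- the unit arc around $(x,f^-(x))$, up to its rightmost point;
- a vertical segment of signed length $g(x)$;
- the unit arc around $(x,f^+(x))$, up to the upper wall;
- the upper wall, up to $Q_*$.

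This curve lies in $\overline{E_{\tau^*}}$. Near the walls this holds because its unit arcs are tangent to $\partial E_{\tau^*}$, where $\kappa\le1$. Elsewhere it runs just inside the circle of $A^*$, whose centre differs from $(x,f^\pm(x))$ by short vectors pointing almost in the direction $e_1$. The curve also lies in a thin neighbourhood of $A_\infty$. Every point outside $\overline{E_{\tau^*}}$ can leave this neighbourhood along an outer normal. So the winding number of $\gamma_x-A_*$ vanishes outside $\overline{E_{\tau^*}}$.

Along $\gamma_x$ and $A_*$ write $\gamma=c+n$, where $n=(\cos\varphi,\sin\varphi)$ is the outer normal and $n=e_1$ on the segment. A direct calculation gives

$$n\wedge d\gamma-\tfrac12\gamma\wedge d\gamma=\tfrac12\,d\varphi-\tfrac12\,d(c\wedge n)-\tfrac12\,c\wedge dc.\tag{4.7}$$

The first two terms on the right have the same integral over both curves. On $A_*$ the map $c$ is constant. On $\gamma_x$ it describes a loop with signed area $\int_{x_*}^xg$. If $g(x)\ge0$, then $n\wedge d\gamma$ is the length element, and so

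$$\mathcal J(\gamma_x)-\mathcal J(A_*)=-\int_{x_*}^xg=:\Theta(x).$$

If $g(x)<0$, the two unit arcs cross and form a small clockwise loop with the segment. The integral of the left side of (4.7) over this loop is $2\arcsin(|g|/2)-|g|$ plus the enclosed area, which is positive. After deleting the loop we thus have $\mathcal J(\gamma_x)-\mathcal J(A_*)\le\Theta(x)$.

In both cases (4.6) gives $\Theta(x)\ge0$. For $x=x_\tau$ the curve $\gamma_x$ is part of $\partial E_\tau$. Then (4.6) also applies with the roles reversed, and $\Theta(x_\tau)=0$. This proves (4). ∎

### 4.4 A bound on the number of contact points

The next result excludes an accumulation of switching points, as in the Fuller phenomenon of control theory. The size of the solution and the length of the interval do not enter the bound.

**Proposition 4.3.** *Let $M$ be a symmetric positive definite $m\times m$ matrix. There are $\varepsilon>0$ and $N\in\mathbb N$ with the following property. Let $I$ be an open interval, let $W,w,y:I\to\mathbb R^m$ be locally absolutely continuous, and let $\beta:I\to\mathbb R^m$ have nonincreasing components. Assume that*

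$$W'=w,\qquad w'=Dy,\qquad y'=M\beta,$$

*where $D(t)$ is an absolutely continuous diagonal matrix with $|D-\mathrm{Id}|\le\varepsilon$ and $\int_I|D'|\le\varepsilon$. Assume also that, for all $i$,*

$$W_i\ge0\ \text{ on }I,\qquad W_i=0\ \text{ on }S_i:=\operatorname{supp}d\beta_i.$$

*Then $S:=\bigcup_iS_i$ has at most $N$ points.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. The constants $C$, and those implicit in $O(\cdot)$ and in the two-sided estimate $\asymp$, depend only on $M$.

Since $W_i\ge0$, also $w_i=0$ on $S_i$. Consequently $W_i\beta_i$ and $w_i\beta_i$ are locally absolutely continuous and can be differentiated as if $\beta_i$ were constant.

**Step 1: reduction to four monotone scalars.** On an open subinterval that misses $S_i$, the other components solve a system of the same kind with a principal submatrix of $M$. Here a constant vector has to be added to $\beta$. By induction, such an interval contains a bounded number of points of $S$.

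Call a compact interval a *block* if its interior contains three points of every $S_i$. If $S$ is large, then $I$ contains many consecutive blocks. So it suffices to bound their number.

In a block, each $W_i$ and $w_i$ has three zeros. By Rolle's theorem, $y_i$ has two zeros, and $(M\beta)_i$ takes a nonnegative and a nonpositive value. Thus, on every block $B$,

$$\sup_B|f|\le C\operatorname{Var}_Bf\qquad\text{for }f\in\{W,w,y,\beta\}.\tag{4.8}$$

Let $\alpha$ minimize $\alpha\cdot M\alpha$ on the standard simplex. Then $\alpha_i\ge0$ and $(M\alpha)_i>0$ for all $i$. Put

$$V_0=\alpha\cdot W\ge0,\qquad V_1=\alpha\cdot w,\qquad V_2=\alpha\cdot y,\qquad V_3=M\alpha\cdot\beta.$$

Let $f$ be one of the four vectors and $V$ the corresponding scalar. Suppose that $V$ is monotone and nonconstant on blocks, and that $|df|\le C|dV|$. Keep a subinterval on which $V$ does not change sign and which contains about half of the blocks. Delete one more block at the end where $|V|$ is smaller. The interval from any remaining point to that end is a block, so (4.8) gives $|f|\asymp|V|>0$. Again by (4.8), $|V|$ changes at least by a factor $1+C^{-1}$ on each block.

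We apply this argument four times. First take $(\beta,V_3)$. Reversing time if necessary, which replaces $(W,w,y,\beta)$ by $(W,-w,y,-\beta)$, we may assume $V_3>0$. Then take $(y,V_2)$, $(w,V_1)$ and $(W,V_0)$ in turn, using

$$V_2'=V_3,\qquad V_1'=(1+O(\varepsilon))V_2,\qquad V_0'=V_1.$$

Let $R$ be large. If there are sufficiently many blocks, we obtain points $t_0<\dots<t_5$ such that on $[t_0,t_5]$

$$|W|\asymp V_0,\qquad|w|\asymp|V_1|,\qquad|y|\asymp|V_2|,\qquad|\beta|\asymp V_3.$$

Each $|V_k|$ is positive and monotone, and it changes at least by the factor $R$ between consecutive points. The function $V_3$ is nonincreasing. We derive a contradiction when $\delta:=\varepsilon+R^{-1}$ is small. Write $\langle\xi,\zeta\rangle=\xi\cdot M^{-1}\zeta$ and $\|\xi\|^2=\langle\xi,\xi\rangle$.

**Step 2: the case $V_1<0$.** Let $h_k=t_k-t_{k-1}$, and suppose $V_2<0$. Then $|V_1|$ grows at a speed comparable to the decreasing function $|V_2|$. Comparing its increments on the first two intervals gives $h_2\ge C^{-1}Rh_1$. But $V_0$ decays at the increasing speed $|V_1|$, which gives $h_1\ge C^{-1}Rh_2$. These inequalities are incompatible. If $V_2>0$, the growth of $V_2$ and the decay of $|V_1|$ give the same two inequalities.

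**Step 3: the case $V_1>0$, $V_2>0$.** Put $z=D^{-1}w$, so that $z'=y+O(|D'|V_1)$. The function

$$H=\tfrac12\|y\|^2-z\cdot\beta$$

satisfies $|H'|\le C|D'|V_1V_3$. For $t\ge t_1$ we have $V_1(t)\le C\int_{t_0}^tV_2$, and therefore

$$V_1(t)V_3(t)\le C\int_{t_0}^tV_2V_3\le CV_2(t)^2.$$

Integrating $H'$ from $t_1$, we get $|H|\le C\delta V_2^2$ for $t\ge t_2$. By the definition of $H$, it follows that

$$V_2^2\asymp V_1V_3\qquad\text{on }[t_2,t_5].$$

Consider $\Pi=\langle z,y\rangle\,\|z\|^{-3/2}$ on this interval. We have $|\Pi|\le CV_3^{1/2}$ and

$$\Pi'=\|z\|^{-3/2}\Big(\tfrac32\|y\|^2-\tfrac32\frac{\langle z,y\rangle^2}{\|z\|^2}-H\Big)+O\big(|D'|V_3^{1/2}\big).$$

By the Cauchy-Schwarz inequality,

$$\Pi'\ge-C|H|V_1^{-3/2}-C|D'|V_3^{1/2}.\tag{4.9}$$

Next, observe that

$$(\log\|z\|)'=\Pi\,\|z\|^{-1/2}+O(|D'|),\qquad(\log V_1)'\asymp V_3^{1/2}\|z\|^{-1/2}.$$

On $[t_2,t_3]$, the increments of these two logarithms differ by at most $C$, and the second is at least $\log R$. Hence there is $t_*\in[t_2,t_3]$ with $\Pi(t_*)\ge c_0V_3(t_*)^{1/2}$, where $c_0=c_0(M)>0$.

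For $t\ge t_*$ we have

$$|H(t)|\le C\delta V_2(t_*)^2+C\int_{t_*}^t|D'|V_2^2.$$

Since $V_2$ increases, we also have for $r\ge t_*$

$$V_2(r)^2\int_r^{t_5}V_1^{-3/2}\le CV_2(r)\int_r^{t_5}V_1'V_1^{-3/2}\le CV_2(r)V_1(r)^{-1/2}\le CV_3(t_*)^{1/2}.$$

Now (4.9) and Fubini's theorem give $\Pi(t_4)\ge(c_0-C\delta)V_3(t_*)^{1/2}$. This contradicts

$$\Pi(t_4)\le CV_3(t_4)^{1/2}\le CR^{-1/2}V_3(t_*)^{1/2}.$$

**Step 4: the case $V_1>0$, $V_2<0$.** Now $V_3$, $|V_2|$ and $V_1$ decrease, while $V_0$ is increasing and concave. Put

$$H=\tfrac12\|y\|^2-w\cdot\beta,\qquad J=3W\cdot\beta-\langle w,y\rangle,\qquad G=3\langle W,y\rangle-2\|w\|^2.$$

These functions satisfy

$$H'=O(\varepsilon|V_2|V_3),\qquad J'=-2H+O(\varepsilon V_2^2),\qquad G'=J+O(\varepsilon V_1|V_2|).\tag{4.10}$$

Let $l=t_4-t_0$ and $A=V_1(t_3)$. By concavity, $t_5-t_4\ge(R-1)l$, so $\bar t:=t_4+2l<t_5$. We have $V_0(t_4)\le2(V_0(t_4)-V_0(t_3))\le2Al$. Monotonicity then gives

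$$V_0(\bar t)\le4Al,\quad V_1(\bar t)\le A,\quad|V_2(\bar t)|\le|V_2(t_4+l)|\le CA/l,\quad V_3(\bar t)\le CA/l^2.$$

Integrating (4.10) backwards from $\bar t$, we find successively on $[t_0,\bar t]$

$$|H|\le CA^2l^{-2}+C\varepsilon V_2^2,\qquad|J|\le CA^2l^{-1}+C\varepsilon V_1|V_2|,\qquad|G|\le CA^2+C\varepsilon V_1^2.$$

In particular $|G|\le C\delta\|w\|^2$ on $[t_0,t_2]$. Moreover,

$$(\|W\|^2)''=\tfrac{10}3\|w\|^2+\tfrac23G+O(\varepsilon V_0|V_2|),\qquad-(V_0^2)''=2V_0|V_1'|-2V_1^2.$$

Consider the quadratic form $\mathcal Q(\xi)=\|\xi\|^2-C_1\varepsilon(\alpha\cdot\xi)^2$. For a large constant $C_1=C_1(M)$ and small $\delta$, it is positive definite, and $\mathcal Q(W)''\ge3\mathcal Q(w)$ on $[t_0,t_2]$.

Since $(\mathcal Q(W)')^2\le4\mathcal Q(W)\mathcal Q(w)$, the function $\psi=\mathcal Q(W)^{1/4}\asymp V_0^{1/2}$ is convex there. Convexity of $\psi$ and concavity of $V_0$ yield

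$$C^{-1}\Big(\frac{V_0(t_1)}{V_0(t_2)}\Big)^{1/2}\le\frac{\psi(t_1)-\psi(t_0)}{\psi(t_2)-\psi(t_0)}\le\frac{t_1-t_0}{t_2-t_0}\le\frac{V_0(t_1)}{V_0(t_2)}.$$

As $V_0(t_1)/V_0(t_2)\le R^{-1}$, this is a contradiction. ∎

## 5 Proofs of the main results

### 5.1 Proof of Proposition 2.1

(1) Consider the convex subsets of $L^\infty(\Omega)$

$$\mathcal S=\{s\;;\;s\in\operatorname{Sgn}(u)\text{ a.e.}\},\qquad\mathcal C=\Big\{f\;;\;\int fv\le\mathcal E(v)\text{ for all }v\Big\}.$$

The first is weak\* compact. The second is weak\* closed and has support function $\mathcal E$.

Suppose that $\lambda\mathcal S\cap\mathcal C=\emptyset$. By separation there are $w\in BV(\Omega)$ and $\mu>0$ with $\mathcal E(w)<\lambda\mu$ and $\int sw>\mu$ for all $s\in\mathcal S$. As $v\to u$ in $L^1$, all weak\* limit points of $\operatorname{sgn}v$ lie in $\mathcal S$. Hence $\|v+rw\|_1\ge1+r\mu$ for $r\ge0$ and normalized $v$ near $u$. The deformation

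$$(v,t)\mapsto\Big(\frac{v+rw}{\|v+rw\|_1},\ \frac{t+r\mathcal E(w)}{1+r\mu}\Big)$$

maps into $X_1$. Near $(u,\lambda)$ it moves points by $O(r)$ and lowers $t$ at a uniform rate. This contradicts $|d\mathcal G|(u,\lambda)=0$. So the inequality in (S1) holds for some $s\in\mathcal S$. Taking $v=u$ gives $\lambda\le\mathcal E(u)$, and hence $\lambda=\mathcal E(u)$.

For $\xi\in C_c^\infty(\Omega,\mathbb R^2)$ put $v_r=v\circ(\mathrm{id}+r\xi)^{-1}$. Let $A(v)$ and $B(v)$ be the two integrals in (S2), formed with $v$. Uniformly for normalized $v$ with bounded $\mathcal E(v)$, we have $\|v_r-v\|_1=O(r)$ and

$$\mathcal E(v_r)/\|v_r\|_1=\mathcal E(v)+r\big(A(v)-\mathcal E(v)B(v)\big)+O(r^2).$$

If $(v,t)\to(u,\lambda)$ in $X_1$, then $\mathcal E(v)\to\mathcal E(u)$. So $A(v)\to A(u)$ by Reshetnyak's continuity theorem [1, Theorem 2.39]. If $A(u)<\lambda B(u)$, the deformation $(v_r/\|v_r\|_1,\,t-\sigma r)$ with small $\sigma>0$ again gives a positive weak slope. Using $\pm\xi$, we obtain (S2).

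(2) Take eigenfunctions $u_j$ with $\|u_j\|_{p_j}=1$, so that $\int|Du_j|^{p_j}=\lambda_j$. Along a subsequence, $u_j\to u$ in $L^{3/2}$ and a.e. Then $|u_j|^{p_j}\to|u|$ in $L^1$, and we may assume that $|u_j|^{p_j-2}u_j$ converges weakly in $L^2$ to some $s\in\operatorname{Sgn}(u)$.

By (1.1) and Hölder's inequality, $\lambda\int sv\le\mathcal E(v)$ for $v\in C_c^\infty(\Omega)$. This extends to $BV(\Omega)$ by approximation [16, Theorem 3.1]. Consequently

$$\lambda\le\mathcal E(u)\le\liminf\|Du_j\|_1\le\limsup\|Du_j\|_1\le\lambda.$$

This gives (S1) and strict convergence. The function $|Du_j|^{p_j}-|Du_j|$ is at least $1-p_j$ and its integral tends to $0$, so it tends to $0$ in $L^1$.

The function $u_j$ minimizes the convex functional $\frac1{p_j}\int|Dv|^{p_j}-\lambda_j\int|u_j|^{p_j-2}u_jv$. With $n_j=Du_j/|Du_j|$, inner variations give

$$\int|Du_j|^{p_j}(\operatorname{div}\xi-p_j\,n_j\cdot D\xi\,n_j)\,dx=\lambda_j\int|u_j|^{p_j}\operatorname{div}\xi\,dx.$$

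Reshetnyak's theorem now yields (S2). ∎

### 5.2 Proofs for convex polygons

**Proposition 5.1.** *Let $\Omega$ be a convex polygon. The total number of free arcs of a stationary function with eigenvalue $\lambda\le\Lambda$ is bounded in terms of $\Omega$ and $\Lambda$.*

*Proof.* Otherwise there are $u_j$ as in Section 4.3 whose numbers of free arcs, finite or not, tend to infinity.

**Step 1: a maximal column of tubes.** A *column of height $m$* consists of a subsequence and, for each $j$, of tubes $T_1,\dots,T_m$ with alternating signs and open arcs $\Gamma_0,\dots,\Gamma_m\subseteq\Sigma$ such that:

- in fixed coordinates, the limit semicircle of $T_i$ has the endpoints $(0,2i-2)$ and $(0,2i)$;
- $\Gamma_{i-1}$ and $\Gamma_i$ are the parts of the walls of $T_i$ corresponding to one open interval $I_i'\subseteq I_i$;
- $\sum_i\#(S_i\cap I_i')\to\infty$.

Here the objects of Lemma 4.2 carry the index of the tube. By that lemma there is a column of height $1$. Since the $\Omega_j$ are uniformly bounded, there is one of maximal height $m$. We may assume that each of $\Gamma_0$ and $\Gamma_m$ lies either in $\Gamma$ for all $j$ or in a side of $\Omega_j$ for all $j$.

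Suppose $\Gamma_m\subseteq\Gamma$, and consider the free arcs that end on $\Gamma_m$ and have the sign opposite to $T_m$. If their number were unbounded, Lemma 4.2 would give a tube $T_{m+1}$ whose lower wall lies in $\Gamma_m$. Shrinking all $\Gamma_i$ accordingly, we would get a column of height $m+1$. So their number is bounded.

We cut $\Gamma_m$ at their endpoints and keep a piece for which the third property persists. By Lemma 4.1, the weight $a_{m+1}$ on the outer side of $\Gamma_m$ is then a positive constant. If $\Gamma_0\subseteq\Gamma$, we arrange in the same way that its outer weight $a_0$ is a positive constant.

**Step 2: the differential equations.** Orient $\Gamma_i$ from left to right, with arclength $\ell$ and angle of inclination $\vartheta_i$. Suppose $\Gamma_i\subseteq\Gamma$. By Lemma 4.1, its curvature with respect to the lower side is

$$\kappa_i=-\frac{d\vartheta_i}{d\ell}=\frac{a_i-a_{i+1}}{a_i+a_{i+1}}.$$

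By (4.5), the abscissae $x^{(i)}$ and $x^{(i+1)}$ of the centres below and above $\Gamma_i$ satisfy

$$a_i\,dx^{(i)}=a_{i+1}\,dx^{(i+1)}=\frac{2a_ia_{i+1}}{a_i+a_{i+1}}\cos\vartheta_i\,d\ell.$$

Thus $dt:=a_i\,dx^{(i)}$ defines one parameter for the entire column. With $v_i=1/a_i$ we obtain

$$\frac d{dt}\sin\vartheta_i=\tfrac12(v_i-v_{i+1}).\tag{5.1}$$

If $\Gamma_i$ lies in a side, then $\vartheta_i$ is constant instead.

For $1\le i\le m$ put

$$W_i=a_i^2\,\Theta_i,\qquad w_i=-\varsigma_ia_ig_i,\qquad y_i=-\varsigma_i(\sin\vartheta_i-\sin\vartheta_{i-1}).$$

Both $\Theta_i$ and $g_i$ vanish on the support of $da_i$. So $W_i$ and $w_i$ are locally absolutely continuous, and

$$W_i'=w_i,\qquad w_i'=-\varsigma_i(\tan\vartheta_i-\tan\vartheta_{i-1})=D_iy_i.$$

Here $D_i$ is the mean value of $(1-r^2)^{-3/2}$ between $\sin\vartheta_{i-1}$ and $\sin\vartheta_i$. The angles tend to $0$ uniformly, and their variations are at most the lengths of the walls. Hence $D_i\to1$ uniformly and $\int|D_i'|\to0$.

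Let $L$ be the symmetric matrix of the quadratic form

$$\sum_{i=1}^{m-1}(v_i-v_{i+1})^2+k_0v_1^2+k_mv_m^2,$$

where $k_i=1$ if $\Gamma_i\subseteq\Gamma$ and $k_i=0$ otherwise. With $Z=\operatorname{diag}(\varsigma_i)$, equation (5.1) gives $y'=-\frac12ZLv+\text{const}$.

Suppose that $k_0+k_m>0$. Then $M=\frac12ZLZ$ is positive definite and independent of $j$. We can write $y'=M\beta$ with $\beta=-Zv+\text{const}$. By Lemma 4.2, the components of $\beta$ are nonincreasing, $W_i\ge0$, and $W_i=0$ on the support of $d\beta_i$. Proposition 4.3 bounds $\sum_i\#(S_i\cap I_i')$, a contradiction.

**Step 3: the column cannot join two sides.** It remains to treat the case where $\Gamma_0$ and $\Gamma_m$ lie in sides of $\Omega_j$. These sides are horizontal.

Choose a parameter $t$ such that, for a.e. $\tau$, no free arc of $\partial E_\tau$ ends at one of the points $P_i=\Gamma_i(t)$. By Lemma 4.2(2), this excludes only countably many $t$. Join $P_{i-1}$ to $P_i$ inside $T_i$. The resulting cut across $\Omega_j$ meets $\Sigma$ only in the points $P_i$. It divides the rest of $\Sigma$ into a left part $\Sigma'$ and a right part, neither of which depends on how the joining curves are drawn.

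For a.e. $\tau$ we can draw the cut so that it meets $\partial E_\tau$ only in points $P_i$. The curve $\partial E_\tau$ then crosses from left to right at $P_{i-1}$, and from right to left at $P_i$, for exactly those $i$ where $T_i$ has the sign of $\tau$ and $|\tau|<a_i(t)$. By (4.5) we have $(1-\kappa)\nu_1=\dot c_2$, and this vanishes on free arcs. The integral of $(\kappa-1)\nu_1$ over $\partial E_\tau\cap\Sigma'$ is therefore the sum of the corresponding $g_i(t)$. Integrating in $\tau$, we get

$$\mathfrak m_1(\Sigma')=\sum_{i=1}^ma_i(t)g_i(t)=o(\|u_j\|_\infty).$$

The same estimate holds for the right part.

By convexity, the first component of $\nu_\Omega$ has a constant sign on each of the two parts of the boundary. Thus (4.3) shows that the total variation of the measure $\mathfrak m_1$ is $o(\|u_j\|_\infty)$. On the other hand, (4.1) and (4.2) with $\xi=(x_1,0)$ give

$$-\int x_1\,d\mathfrak m_1=\int_{\mathbb R}\int_{\partial E_\tau}\mathsf t_2^2\,d\mathcal H^1d\tau\ge\pi\|u_j\|_\infty,$$

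because $\int\mathsf t_2^2\ge\int\mathsf t_2^2|\kappa|\ge\pi$ on each closed boundary curve. Since $x_1$ is uniformly bounded on $\Omega_j$, this is a contradiction. ∎

*Proof of Theorem 3.2.* We again normalize $\lambda=1$. Each component of $\partial U^\pm$ has length at least $2\pi$, so their number is bounded by (4.1). Cut these curves at the endpoints of all free arcs. By Proposition 5.1, this gives a bounded number of pieces.

By Lemma 4.1(3), each $\partial E_\tau$ is a union of closures of free arcs and of pieces contained in $\Sigma$. The weights are constant on such a piece. By Lemma 4.1(2), it is a segment or a circular arc. Hence there are only boundedly many different sets $E_\tau$, which proves (1) and (2). Assertion (3) restates the curvatures in Lemma 4.1 in the original scale. ∎

*Proof of Theorem 3.1.* We return to the fixed polygon $\Omega$. Let $u$ be stationary with $\lambda\le\Lambda$. Then $u=\sum_k\pm m_k\chi_{F_k}$, where the $F_k$ are the different nonempty level sets and $m_k>0$.

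Divide each of the arcs and segments just found into four equal parts, called edges. An edge is determined by its endpoints $P\ne Q$ and by half its turning angle, $\varphi\in(-1,1)$. Its length and its contribution to the enclosed area are

$$|P-Q|\frac\varphi{\sin\varphi}\qquad\text{and}\qquad\tfrac12P\wedge Q+|P-Q|^2\,\frac{\varphi-\sin\varphi\cos\varphi}{4\sin^2\varphi}.$$

Both expressions are analytic in $\varphi\in[-1,1]$.

The *type* of $u$ records the abstract graph of edges, the oriented edges forming each $\partial F_k$, and which edges lie in which side of $\Omega$. By Theorem 3.2 only finitely many types occur.

Fix a type, and let $Y$ denote the collection of all vertices and angles. For each edge assigned to a side, we require that $\varphi=0$ and that its endpoints lie on the line containing that side. These constraints are affine, and we impose no embeddedness condition. Let $L_k(Y)$ and $A_k(Y)$ be the length and the signed area of the $k$-th cycle. The function

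$$\mathcal R(Y,m)=\frac{\sum_km_kL_k(Y)}{\sum_km_kA_k(Y)}$$

is analytic and definable on the open set where the denominator is positive, all $|\varphi|<1$, and every edge has distinct endpoints.

At the configuration given by $u$, we have $L_k=\lambda A_k$ by (4.1). Hence $\mathcal R=\lambda$ and $\partial_m\mathcal R=0$ there. A variation of $Y$ induces a continuous velocity field $\xi$ on the graph. The curves $\partial F_k$ are $C^1$, so no vertex terms appear in the first variation, and

$$\delta\sum_km_k(L_k-\lambda A_k)=\sum_km_k\int_{\partial F_k}(\kappa-\lambda)\,\xi\cdot\nu\,d\mathcal H^1.$$

On edges in $\Omega$, the contributions add up to zero by Lemma 4.1. On edges in the sides, $\xi\cdot\nu=0$.

So $\lambda$ is a critical value of $\mathcal R$. By (T2), each of the finitely many types admits only finitely many $\lambda$. The last assertion of the theorem follows from Proposition 2.1 and $\lambda_{k,1}\to\infty$. ∎

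### 5.3 Proof of Theorem 3.4

**Step 1: Cheeger sets of the upper half.** Let $G=\Omega\cap\{x_2>0\}$. Every disc in $G$ can be moved down and to the left, within $G$, until it touches both long sides. So (T3) applies.

The set $G^1$ consists of a square with side $b-2$, a tip of area $1-\pi/4$, and the segment $[0,1]\times\{1\}$. By the choice of $b$, its area is $\pi$. Hence $h(G)=1$, and $C_1:=G^1+B_1(0)$ satisfies $\operatorname{Per}(C_1)=|C_1|$.

In $\{x_1>0\}$, the set $C_1$ is a strip of width $2$ closed by a semicircle around $(1,1)$. For $x\in[0,1]$, let $C_x$ be obtained by moving this semicircle back to the centre $(x,1)$. Perimeter and area both decrease by $2(1-x)$, so $\operatorname{Per}(C_x)=|C_x|$. Let $C_x'$ be the mirror image of $C_x$ in the $x_1$-axis.

Define the involution $(\iota v)(x_1,x_2)=-v(x_1,-x_2)$. If $\iota v=v$, then

$$\mathcal E(v)=2\mathcal E(v\chi_G)\ge\|v\|_1.$$

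Therefore $\iota$ acts isometrically on $X_1$ and has no fixed point in $\{\mathcal G<1\}$.

**Step 2: spheres below level $1$.** Let $\mathbb S^k$ be a centred sphere in a $(k+1)$-dimensional subspace of $C_c^\infty(0,1)$, so small that $|\phi'|\le1$ for all $\phi\in\mathbb S^k$. Fix an even $\zeta\in C_c^\infty(-2,2)$ with $\zeta(0)=1$. For small $\delta>0$ put

$$\Phi_\phi(y)=y-\delta\,\phi(y_1)\zeta(y_2)e_2,$$

$$v_\phi=\int_0^1\Big((1-\phi'(x))\chi_{\Phi_\phi(C_x)}-(1+\phi'(x))\chi_{\Phi_\phi(C_x')}\Big)dx.$$

The map $\phi\mapsto v_\phi$ is continuous into $L^1(\Omega)\setminus\{0\}$, and $\iota v_\phi=v_{-\phi}$.

The semicircles have curvature $1$, so only the part of the boundary on the axis contributes to the first variation of $\operatorname{Per}-|\cdot|$. This functional therefore has the value $-\delta\int_0^x\phi+O(\delta^2)$ on $\Phi_\phi(C_x)$, and the value $\delta\int_0^x\phi+O(\delta^2)$ on $\Phi_\phi(C_x')$. Consequently

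$$\mathcal E(v_\phi)-\|v_\phi\|_1\le2\delta\int_0^1\phi'(x)\Big(\int_0^x\phi\Big)dx+O(\delta^2)=-2\delta\int_0^1\phi^2+O(\delta^2),$$

uniformly on $\mathbb S^k$. After normalization we obtain, for every $k$, a number $c_k<1$ and a continuous equivariant map $\mathbb S^k\to\{\mathcal G\le c_k\}$.

**Step 3: conclusion.** Assume that $\operatorname{spec}_1(\Omega)$ misses $[c,1)$ for some $c<1$. By Proposition 2.1, $\mathcal G$ has no critical value in this interval. The set $\{\mathcal G\le c\}$ is compact, and $\iota$ acts freely on it. So it has finite genus: for some $k$ there is a continuous map from it to $\mathbb R^k\setminus\{0\}$ that changes sign under $\iota$ (cf. [6]). We may assume $c_k\ge c$.

On $\{\mathcal G<1\}$, the projection onto the complete metric space $X_1/\iota$ is a locally isometric double covering. It therefore preserves the weak slope. We apply (T4) in the quotient and lift the deformation. This gives an equivariant map $\{\mathcal G\le c_k\}\to\{\mathcal G\le c\}$.

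Composing the three maps, we obtain an odd continuous map $\mathbb S^k\to\mathbb R^k\setminus\{0\}$. This contradicts the Borsuk-Ulam theorem. ∎

### 5.4 Proof of Theorem 3.5

Let $\Omega=(-\frac12,\frac12)^2$, and fix an odd function $\psi\in C_c^\infty(-\frac1{10},\frac1{10})$, $\psi\ne0$. For small $\varepsilon>0$, the curve $x_1=\varepsilon\psi(x_2)$ has length $\ell>1$ and divides $\Omega$ into two congruent parts. Put

$$\lambda=\frac1r=2+\ell+\sqrt{(2+\ell)^2-8+2\pi}.$$

These numbers fill an interval $(\lambda_*,\lambda_*+\delta)$, and $r$ is close to $1/\lambda_*<0.18$. Let $E^+$ be the right part of $\Omega$ with its four corners rounded by arcs of radius $r$, and let $E^-=-E^+$.

The set $\Omega\setminus\overline{E^-}$ consists of two small corner pieces and a Jordan domain $G\supseteq E^+$ with $\frac12\sqrt{|G|/\pi}<0.21$. A disc of radius at most $0.21$ in $G$ can be moved horizontally to the right side of $\Omega$, and then vertically along it. So (T3) applies. Since

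$$|G^r|=(\tfrac12-2r)(1-2r)-r(\ell-1)=\pi r^2,$$

we get $h(G)=\lambda$ and $\operatorname{Per}(E^+)=\lambda|E^+|$.

The corner pieces have positive distance from $G$, and their Cheeger constants exceed $\lambda$ by the isoperimetric inequality. By symmetry,

$$\operatorname{Per}(F)\ge\lambda|F|\qquad\text{whenever }F\subseteq\Omega\setminus E^-\text{ or }F\subseteq\Omega\setminus E^+.$$

This is the adjustment property that Bobkov & Parini [3] consider for optimal couples. For arbitrary $F\subseteq\Omega$ we use

$$\operatorname{Per}(F)+\operatorname{Per}(E^\pm)\ge\operatorname{Per}(F\setminus E^\pm)+\operatorname{Per}(E^\pm\setminus F)$$

and obtain

$$\operatorname{Per}(F)-\lambda|F|\ge-2\lambda|F\cap E^\pm|.\tag{5.2}$$

Let $u=\alpha(\chi_{E^+}-\chi_{E^-})$, with $\alpha>0$ chosen so that $\|u\|_1=1$. Then $\mathcal E(u)=\lambda$. Let $(v,t)\in X_q$, and apply (5.2) to the level sets of $v$. Since $|v-u|\ge\max\{\alpha,|v|\}$ wherever $uv<0$, we get

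$$t-\lambda\ge\mathcal E(v)-\lambda\ge-2\lambda\int_{\{uv<0\}}|v|\,dx\ge-2\lambda\alpha^{1-q}\|v-u\|_q^q.$$

For $q>1$, no deformation of bounded speed can therefore lower $\mathcal G$ at $(u,\lambda)$ at a positive rate. So $u$ is $L^q$-critical.

If $u$ were $L^1$-critical, Proposition 2.1 and Lemma 4.1(2) would force the interface between the values $\alpha$ and $-\alpha$ to be straight. But this interface contains the curved part of the graph of $\varepsilon\psi$. ∎
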